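# Injective approach spaces are continuous lattices with a $[0,\infty]$-action: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutierres and Hofmann proved that the category of injective $T_0$ approach spaces and left adjoint contractions is equivalent to the category of continuous lattices with a unital, associative action of $[0,\infty]$. We give a short proof from the axioms of a distance. It rests on two formulas. The distance from $x$ to $A$ is the infimum of the $u$ such that $x$ lies in the Scott closure of $A+u$. A contraction extends by a supremum of lower sums over finite covers.

## 1. The theorem

An *approach space* [L] is a set $X$ with a map $\delta:X\times 2^X\to[0,\infty]$ such that

- (A1) $\delta(x,\{x\})=0$;
- (A2) $\delta(x,\varnothing)=\infty$;
- (A3) $\delta(x,A\cup B)=\min\{\delta(x,A),\delta(x,B)\}$;
- (A4) $\delta(x,B)\le\delta(x,A)+\sup_{y\in A}\delta(y,B)$.

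By (A3), $\delta(x,A)$ decreases as $A$ grows. So (A4) is equivalent to the usual axiom $\delta(x,B)\le\delta(x,\{y:\delta(y,B)\le s\})+s$.

A map $f$ is a *contraction* if $\delta(fx,fA)\le\delta(x,A)$ for all $x,A$. It is an *isometry* if equality always holds. A space $X$ is *injective* if, for every isometry $i:Y\to Z$ and every contraction $f:Y\to X$, there is a contraction $g:Z\to X$ with $gi=f$.

The *specialisation order* is given by $x\le y\iff\delta(x,\{y\})=0$, and $X$ is $T_0$ if this order is antisymmetric. A contraction $f$ is *left adjoint* if there is a contraction $g$ with $gf\le 1$ and $1\le fg$. (The name follows [GH], where the opposite order is used.) Let $\mathsf{InjApp}_{\sup}$ be the category of injective $T_0$ approach spaces and left adjoint contractions.

In a complete lattice, $a\ll x$ means that every directed set with supremum $\ge x$ has a member $\ge a$. Directed sets are nonempty. The lattice is *continuous* if each $x$ is the supremum of the directed set $\{a:a\ll x\}$.

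A *module* is a continuous lattice $L$ with a map $+:L\times[0,\infty]\to L$ that preserves all infima and directed suprema in each variable and satisfies
$$x+0=x,\qquad (x+u)+v=x+(u+v).$$
Here $[0,\infty]$ has its usual order, so the empty infimum gives $x+\infty=\top$. A *homomorphism* is a map preserving all infima, directed suprema and the action. Call this category $\mathsf{Mod}$. After reversing all orders, it is the category $\mathsf{ContLat}_*^{[0,\infty]}$ of [GH].

A subset of a complete lattice is *Scott closed* if it is a down-set closed under directed suprema. Write $\operatorname{cl}$ for Scott closure. For a module $L$, put $\Sigma L=(L,\delta_L)$, where
$$\delta_L(x,A)=\inf\{u\in[0,\infty]: x\in\operatorname{cl}(A+u)\}. \tag{1}$$

**Theorem.** *The assignment $L\mapsto\Sigma L$, $f\mapsto f$ is an isomorphism of categories $\mathsf{Mod}\to\mathsf{InjApp}_{\sup}$.*

### Previous work

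Scott [S] proved that the injective $T_0$ topological spaces are the continuous lattices with their Scott topologies. Hofmann identified injective approach spaces with those satisfying a cocompleteness condition [H1], and showed that they are determined by their underlying metrics [H2].

The theorem above, stated as an equivalence, is the main result of Gutierres and Hofmann [GH]. Theirs is the only proof of it that I know. It builds on Scott's and Hofmann's results and on the description of cocomplete metric spaces by actions on lattices. It then analyses cocompleteness through the ultrafilter monad, metric compact Hausdorff spaces, and function spaces with compact Hausdorff exponents.

Li and Zhang [LZ] later showed that every injective $T_0$ approach space is a cocomplete continuous metric space with its Scott distance, and that the converse fails. Yu and Zhang [YZ] studied the same question for all continuous t-norms. Both papers work with enriched notions of continuity.

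### What is new

The contribution is the proof, which consists of four short lemmas built on formulas (1) and (3). It uses no ultrafilters, monads, exponentials or enriched colimits, and none of the results just listed, including Scott's theorem. It also gives the extensions explicitly.

Several ideas have precedents. Embedding a space in a power and retracting is Scott's strategy, and it is used for approach spaces in [LZ]. Formula (3) combines Scott's extension formula with McShane's formula for Lipschitz functions [M]. Describing a distance by a family of closure operators, and slicing a function into finitely many levels, are techniques of Lowen [L].

### Background used

We need only two textbook facts about the Scott topology [G, §§II-1, II-2].

- **(S1)** A map between complete lattices is Scott continuous if and only if it preserves directed suprema.
- **(S2)** In a continuous lattice, each set $\{x:a\ll x\}$ is Scott open. Consequently, $x\in\operatorname{cl}A$ if and only if every $a\ll x$ lies below some member of $A$.

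Section 2 contains the whole proof. Section 3 checks that the functors and terminology agree with those of [GH].

## 2. The proof

Closed sets are down-sets, so $\operatorname{cl}(A+u)$ grows with $u$. Thus
$$\delta_L(x,A)<u\ \Longrightarrow\ x\in\operatorname{cl}(A+u)\ \Longrightarrow\ \delta_L(x,A)\le u.$$
If $D$ is directed, then $\operatorname{cl}(D+u)$ is the set of elements below $(\bigvee D)+u$. Since the action preserves infima in $u$, we get
$$\delta_L(x,D)\le u\iff x\le\Big(\bigvee D\Big)+u. \tag{2}$$
In particular, $\delta_L(x,\{y\})\le u$ if and only if $x\le y+u$.

**Lemma 1.** *Let $L,M$ be modules and $f:L\to M$ a map.*

*(a) $\Sigma L$ is a $T_0$ approach space. Its specialisation order is the order of $L$, and it determines the action.*

*(b) $f$ is a contraction if and only if it preserves directed suprema and $f(x+u)\le f(x)+u$ for all $x,u$.*

*(c) $f$ is a left adjoint contraction if and only if it is a homomorphism.*

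*Proof.* (a) Axioms (A1)–(A3) hold because $\operatorname{cl}$ is a topological closure. For (A4), assume that its right side is finite, and take $u>\delta_L(x,A)$ and $v>\sup_{y\in A}\delta_L(y,B)$. Then $A\subseteq\operatorname{cl}(B+v)$. Translation by $u$ is Scott continuous, so
$$x\in\operatorname{cl}(A+u)\subseteq\operatorname{cl}(B+v+u).$$
Hence $\delta_L(x,B)\le u+v$, which gives (A4). By (2), the specialisation order is the order of $L$, and $y+u$ is the largest $x$ with $\delta_L(x,\{y\})\le u$.

(b) Suppose $f$ has the two stated properties. If $x\in\operatorname{cl}(A+u)$, then
$$f(x)\in\operatorname{cl}f(A+u)\subseteq\operatorname{cl}(fA+u).$$
So $f$ is a contraction.

Conversely, let $f$ be a contraction. By (2), $x\le y+u$ implies $f(x)\le f(y)+u$. Hence $f$ is monotone and $f(y+u)\le f(y)+u$. For directed $D$ we have $\delta_L(\bigvee D,D)=0$, so $\delta_M(f(\bigvee D),fD)=0$. By (2), $f(\bigvee D)\le\bigvee fD$, and monotonicity gives equality.

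(c) Let $f$ be a homomorphism. It is a contraction by (b). As it preserves infima, there is a map $g$ with $g(y)\le x\iff y\le f(x)$. This $g$ preserves suprema and satisfies $gf\le1$ and $1\le fg$. From
$$y+u\le fg(y)+u=f(g(y)+u)$$
we get $g(y+u)\le g(y)+u$. So $g$ is a contraction by (b).

Conversely, let $f,g$ be contractions with $gf\le 1$ and $1\le fg$. They are monotone, so $g(y)\le x\iff y\le f(x)$, and therefore $f$ preserves infima. By (b),
$$g(f(x)+u)\le gf(x)+u\le x+u,$$
so $f(x)+u\le f(x+u)$. Part (b) supplies the reverse inequality and the preservation of directed suprema. ∎

We now construct extensions. Let $i:Y\to Z$ be an isometry, $L$ a module, and $f:Y\to L$ any map. For $B\subseteq Y$ put $m_B=\bigwedge f(B)$. With $\pi$ ranging over the finite covers of $Y$ by arbitrary subsets, define
$$f_\pi(z)=\bigwedge_{B\in\pi}\big(m_B+\delta(z,iB)\big),\qquad \hat f(z)=\bigvee_\pi f_\pi(z). \tag{3}$$
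Shrinking $B$ increases both $m_B$ and $\delta(z,iB)$. So refining $\pi$ increases $f_\pi$, as with lower Darboux sums, and the supremum in (3) is directed.

**Lemma 2.** *The map $\hat f:Z\to\Sigma L$ is always a contraction. If $f$ is a contraction, then $\hat f i=f$. Hence $\Sigma L$ is injective.*

*Proof.* Let $\delta(z,A)<u$ and $a\ll\hat f(z)$. For the first assertion it suffices, by (S2), to find $w\in A$ with $a\le\hat f(w)+u$. Suppose there is none.

By (S2), $a\ll f_\pi(z)$ for some $\pi$. No $w\in A$ satisfies $a\le f_\pi(w)+u$, so $A$ is the union of the finitely many sets
$$A_B=\{w\in A: a\not\le m_B+\delta(w,iB)+u\},\qquad B\in\pi.$$
By (A2) and (A3), one of them satisfies $\delta(z,A_B)<u$ and is nonempty. For this $B$, (A4) gives
$$a\ll m_B+\delta(z,iB)\le\bigvee_{w\in A_B}\big(m_B+\delta(w,iB)+u\big).$$
The terms on the right form a nonempty chain, so one of them lies above $a$. This contradicts the definition of $A_B$.

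Now let $f$ be a contraction and $x\in Y$. Every cover $\pi$ has a member $B\ni x$, so $f_\pi(ix)\le m_B\le f(x)$. Hence $\hat f(ix)\le f(x)$.

For the reverse inequality, fix $a\ll f(x)$ and $0<\varepsilon<\infty$. Since $\bigvee_n(\bot+n\varepsilon)=\bot+\infty=\top$, there is an integer $N$ with $a\le\bot+N\varepsilon$. For $y\in Y$, let $k(y)$ be the least integer $k\ge0$ with
$$a\le f(y)+(k+1)\varepsilon.$$
Then $k(y)\le N$, so the sets $B_k=\{y:k(y)=k\}$, for $0\le k\le N$, form a finite cover $\pi$. They satisfy
$$a\le m_{B_k}+(k+1)\varepsilon,\qquad k\varepsilon\le\delta_L(fx,fB_k)\le\delta(ix,iB_k).$$
The first inequality holds because the action preserves infima. The second is trivial for $k=0$. For $k\ge1$ it follows from (S2), because no member of $fB_k+k\varepsilon$ lies above $a$. The third holds because $f$ is a contraction and $i$ is an isometry.

Thus $a\le m_{B_k}+\delta(ix,iB_k)+\varepsilon$ for every $k$, and so
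$$a\le f_\pi(ix)+\varepsilon\le\hat f(ix)+\varepsilon.$$
Taking the infimum over $\varepsilon$ and then the supremum over $a\ll f(x)$ gives $f(x)\le\hat f(ix)$. ∎

**Lemma 3.** *Every $T_0$ approach space $X$ is isomorphic to a subspace of $\Sigma M$ for some module $M$.*

*Proof.* Let $M$ consist of all functions $t:2^X\to[0,\infty]$, with pointwise order and action. Each $t$ is the supremum of the finitely supported functions that are strictly smaller than $t$ on their support, and these are $\ll t$. So $M$ is continuous. The other module axioms hold pointwise.

Define $f:X\to M$ by $f(x)(A)=0$ if $x\in A$, and $f(x)(A)=\infty$ otherwise. Apply (3) with $i=1_X$. This gives
$$f_\pi(x)(A)=\inf\{\delta(x,B):B\in\pi,\ B\cap A\ne\varnothing\}\le\delta(x,A),$$
since these sets $B$ cover $A$. Equality holds for $\pi=\{A,X\setminus A\}$. So $e=\hat f$ is given by $e(x)(A)=\delta(x,A)$, and it is a contraction by Lemma 2.

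The set $\{t:t(A)\le u\}$ is Scott closed and contains $eA+u$. Hence $e(x)\in\operatorname{cl}(eA+u)$ implies $\delta(x,A)\le u$. So $e$ is an isometry. It is one-to-one because $X$ is $T_0$. ∎

**Lemma 4.** *Let $M$ be a module and $r:\Sigma M\to\Sigma M$ an idempotent contraction. Then $L=r(M)$ has a module structure for which $\delta_L$ is the restriction of $\delta_M$.*

*Proof.* By Lemma 1(b), $r$ preserves directed suprema and
$$r(t+u)\le r(t)+u\qquad(t\in M). \tag{4}$$

*The lattice.* Give $L$ the induced order. It is closed under directed suprema in $M$, and it is complete, with infima $\bigwedge^L S=r(\bigwedge S)$. Let $x\in L$ and $t\ll x$ in $M$. Then $r(t)\ll x$ in $L$, because any element of $L$ above $t$ is above $r(t)$. Since $x=r(x)=\bigvee_{t\ll x}r(t)$, the lattice $L$ is continuous.

*The action.* Put $x\oplus u=r(x+u)$. Then $x\oplus0=x$, and $\oplus$ preserves directed suprema in each variable. Take any family of pairs $(x_j,u_j)\in L\times[0,\infty]$, possibly empty, and put $t=\bigwedge_j(x_j+u_j)$ in $M$. Monotonicity and (4) give
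$$r(t)\le\bigwedge_j(x_j\oplus u_j)\le t,\qquad\text{and hence}\qquad r(t+v)\le r(t)+v\le t+v.$$
Applying the idempotent $r$ to both chains yields
$$\bigwedge\nolimits^L_j(x_j\oplus u_j)=r(t),\qquad r(t)\oplus v=r(t+v). \tag{5}$$
The remaining module axioms are special cases of (5).

- With all $x_j=x$, the first identity gives $\bigwedge^L_j(x\oplus u_j)=x\oplus\inf_j u_j$.
- With a single pair, the second gives $(x\oplus u)\oplus v=x\oplus(u+v)$.
- With all $u_j=0$, the second gives $(\bigwedge^L_jx_j)\oplus v=r(\bigwedge_j(x_j+v))$. By the first, with all $u_j=v$, this equals $\bigwedge^L_j(x_j\oplus v)$.

*The distance.* The inclusion $L\to M$ and the map $r:M\to L$ preserve directed suprema. By (4) and idempotence,
$$x\oplus u\le x+u\quad(x\in L),\qquad r(t+u)\le r(t)\oplus u\quad(t\in M).$$
So both maps are contractions by Lemma 1(b). As $r$ fixes $L$, we get $\delta_L(x,A)\le\delta_M(x,A)\le\delta_L(x,A)$ for $x\in L$ and $A\subseteq L$. ∎

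**Proof of the theorem.** By Lemmas 1 and 2, $\Sigma$ is a full and faithful functor $\mathsf{Mod}\to\mathsf{InjApp}_{\sup}$ that is one-to-one on objects.

Let $X$ be an injective $T_0$ approach space. By Lemma 3 we may identify it with a subspace of some $\Sigma M$. Injectivity extends $1_X$ to a contraction $\Sigma M\to X$, which gives an idempotent contraction of $\Sigma M$ with image $X$. By Lemma 4, $X=\Sigma L$ for a module structure $L$ on the set $X$. So $\Sigma$ is also onto on objects. ∎

The last step uses injectivity only for a subspace inclusion. Defining injectivity by subspace inclusions therefore gives the same class of $T_0$ spaces.

## 3. Agreement with the formulation of Gutierres and Hofmann

Nothing in this section is used above.

**Actions.** In [GH] an action is written as a morphism $L\otimes[0,\infty]\to L$. By definition, $\otimes$ represents the maps that are morphisms in each variable. After reversing orders, their unitary and associative actions are therefore exactly our modules.

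**From spaces to modules.** The underlying metric of a space is $d(x,y)=\delta(y,\{x\})$. In [GH] the action is characterised by $d(x+u,y)=d(x,y)\ominus u$, where $\ominus$ is truncated subtraction. This identity holds in $\Sigma L$: by (2), each side is $\le v$ exactly when $y\le x+u+v$. So their functor is $\Sigma^{-1}$.

**From modules to spaces.** An approach space is determined by its ultrafilter convergence $\lambda(\mathfrak x,x)=\sup_{A\in\mathfrak x}\delta(x,A)$. In [GH] a module receives the convergence $d(\alpha(\mathfrak x),x)$, where in our order
$$d(x,y)=\inf\{u:y\le x+u\},\qquad\alpha(\mathfrak x)=\bigvee_{A\in\mathfrak x}\bigwedge A.$$
This is the convergence of $\Sigma L$, because
$$x\in\bigcap_{A\in\mathfrak x}\operatorname{cl}(A+u)\iff x\le\alpha(\mathfrak x)+u. \tag{6}$$
Indeed, by (S2) the left side says that, for each $a\ll x$, the set $\{y:a\le y+u\}$ meets every member of $\mathfrak x$, that is, belongs to $\mathfrak x$. Equivalently, each $a\ll x$ lies below $(\bigwedge A)+u$ for some $A\in\mathfrak x$. These elements have directed supremum $\alpha(\mathfrak x)+u$, which proves (6).

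We also recover the fact that $(L,d,\alpha)$ is a metric compact Hausdorff space. Classically, $\alpha$ is the convergence of the compact Hausdorff Lawson topology [G, Chapter III]. It remains to see that $\alpha$ is nonexpansive. Suppose
$$\sup_{A\in\mathfrak x,\,B\in\mathfrak y}\ \inf_{x\in A,\,y\in B}d(x,y)<u.$$
Then $\bigwedge B\in\operatorname{cl}(A+u)$ for all $A\in\mathfrak x$ and $B\in\mathfrak y$. By (6), $\alpha(\mathfrak y)\le\alpha(\mathfrak x)+u$, as required.

**Terminology.** Following [H1], the paper [GH] uses "supremum preserving" interchangeably with "left adjoint" for these morphisms, and "absolutely cocomplete" interchangeably with "injective". Absolute cocompleteness means that the Yoneda isometry $\mathsf y:X\to PX$, $\mathsf y(x)=\lambda(-,x)$, has a left adjoint. Its equivalence with injectivity is formal, and we recall why.

The space $PX$ is an exponential of the injective space $\Sigma[0,\infty]$, taken with respect to a tensor product that preserves isometries. Hence $PX$ is injective. For $T_0$ spaces $X$, a left adjoint of $\mathsf y$ is a retraction, so $X$ is injective too.

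Conversely, an injective $X$ admits a contraction $r:PX\to X$ with $r\mathsf y=1$. The Yoneda lemma [H1] states that $\lambda(\mathsf y(\mathfrak x),\psi)=\psi(\mathfrak x)$ for all $\psi\in PX$ and all ultrafilters $\mathfrak x$ on $X$. Applying $r$ gives $\lambda(\mathfrak x,r\psi)\le\psi(\mathfrak x)$. This says $\mathsf y r\le1$, so $r$ is left adjoint to $\mathsf y$.
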